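\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\AN}{\mathrm{AN}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheoremstyle{dotless}{}{}{}{}{\bfseries}{}{ }{\thmnumber{#2}}
\theoremstyle{dotless}
\newtheorem{assc}{}
\renewcommand{\theassc}{(C\arabic{assc})}
\newtheorem{assd}{}
\renewcommand{\theassd}{(D\arabic{assd})}

\begin{document}

\title{Identifying and testing causal ancestors in nonlinear additive noise models with arbitrary hidden variables}
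\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that additive noise generically determines all ancestral relations among the observed variables, even if hidden confounders and hidden mediators are arbitrary in number, position and functional form. The result holds for tails lighter than those of the Poisson distribution, and this condition is sharp. For non-Gaussian noise, it rests on one moment restriction per pair of variables, which involves no regression. For bounded variables, we turn this restriction into a test with finite sample control of the family-wise error rate. After a random linear perturbation of arbitrary measurable mechanisms, the test recovers all ancestral relations in polynomial time from polynomially many observations, if the noise level and the length of hidden causal chains are fixed.
\end{abstract}

\section{Introduction}
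Additive noise makes the direction of a nonlinear causal relation visible in observational data when all relevant variables are measured \citep{hoyer2008nonlinear,peters2014causal}. This property is fragile. Once a confounder or a mediator is marginalized, the remaining variables typically follow no additive noise model in any order. \cite{schultheiss2024assessing} respond by localizing the model. They describe the predictors whose effect on a target is not disturbed by hidden variables, and use conditional independence of the regression residual as a proxy for this. The proxy cannot establish that a predictor is a cause when the predictor is confounded with the target or acts through a hidden mediator. It also needs a nonparametric regression on all predictors, and the p-values based on the estimated residuals were too liberal in their experiments.

Behind these difficulties lies a basic question: does additive noise still tell us what causes what when the hidden variables are arbitrary? For linear non-Gaussian models it does, under faithfulness \citep{hoyer2008estimation,salehkaleybar2020learning}. We answer the question for nonlinear models.

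Our starting point is to use the additive noise of the candidate cause instead of that of the target. The moment generating function of a light-tailed, non-Gaussian noise term has a complex zero $z_0$. If this noise enters $X_j$ additively, then $e^{z_0X_j}$ has conditional mean zero given any non-descendants of $X_j$, observed or not. We prove that, generically, no exponential of $X_j$ has conditional mean zero given a descendant. Hence, ancestral relations can be read off the bivariate distributions (Theorems \ref{theo:sound} and \ref{theo:generic}). Identifiability extends to Gaussian noise (Theorem \ref{theo:gauss}), and it breaks down at Poisson tails (Theorem \ref{theo:tails}). The criterion yields an algorithm with finite sample error control (Theorem \ref{theo:test}) and, in the smoothed analysis model of \cite{spielman2004smoothed}, with polynomial sample size and running time (Theorem \ref{theo:poly}). No smoothness or additivity of the mechanisms is needed. To our knowledge, the last guarantee is new even without hidden variables.

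Conditional independence methods allow for arbitrary hidden variables but leave many relations undecided, including the relation between two dependent variables \citep{spirtes2000causation}. Earlier work on nonlinear additive noise restricts the hidden structure; see \cite{ni2026causal} for a survey. \cite{janzing2009identifying} treat one confounder of two variables, and \cite{cai2019cascade} treat a chain of hidden mediators. \cite{ashman2023causal} exclude confounding between a parent and its child. \cite{li2024nonlinear} allow it, but require additive Gaussian confounders and sublinear mechanisms. For causal additive models, \cite{maeda2021causal} leave a pair undecided if it is joined by an unobserved causal or backdoor path. \cite{pham2026causal} orient some of these pairs with the help of further observed variables. Closest in aim to our test is ancestor regression \citep{schultheiss2023ancestor}, which gives asymptotic error control in linear models without hidden confounding. The polynomial-time algorithm of \cite{gao2020polynomial} assumes that all variables are observed and relies on nonparametric regression.

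Several ingredients are known from other contexts. Zeros of the Fourier or Laplace transform make a location family incomplete \citep{mattner1993incomplete,dhaultfoeuille2011completeness}. Moment functions that annihilate a latent variable underlie functional differencing \citep{bonhomme2012functional}, and \cite{mackey2018orthogonal} use non-Gaussian treatment noise to gain robustness when the confounders are observed. The existence of a zero is due to Marcinkiewicz and Ostrovskii; see \cite{vishnyakova1991conjecture}.

\section{Ancestral relations in population}\label{sec:pop}
Here, we take the distribution of the observed variables as known. Section \ref{SCM} fixes the model, and Section \ref{roadmap} explains the idea. The testable restriction and its converse follow in Sections \ref{sound} and \ref{complete}. Section \ref{limits} shows what cannot be improved. All proofs are in Appendix \ref{proofs}.

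\subsection{Structural causal model}\label{SCM}
Let the real random variables $Z_1,\ldots,Z_q$ follow a structural causal model (SCM)
\begin{equation}\label{eq:SCM}
\mathfrak{C}:\quad Z_k \leftarrow f_k\big(\mathbf{Z}_{\PA(k)},\xi_k\big), \qquad k=1,\ldots,q.
\end{equation}
The $f_k$ are Borel functions, the noise terms $\xi_k$ are real and jointly independent, and the parent sets $\PA(k)$ form a directed acyclic graph (DAG). We write $j\in\AN(k)$ if $j\neq k$ and the DAG has a directed path from $j$ to $k$. We observe $X_j=Z_j$ for $j\le p$, where $p \geq 2$. The other variables are hidden and can be anywhere in the DAG. Our target is the \emph{ancestral relation}, i.e., the set of observed pairs with $j\in\AN(k)$.

We use the following conditions on an observed variable $X_j$.
\begin{assc}\label{ass:add}
$X_j\leftarrow f_j(\mathbf{Z}_{\PA(j)})+\xi_j$, and $\xi_j$ is not almost surely constant.
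\end{assc}
\begin{assc}\label{ass:ng}
$\xi_j$ is not Gaussian.
\end{assc}
\begin{assc}\label{ass:tail}
$\log\PP(|X_j|>x)/(x\log x)\to-\infty$ as $x\to\infty$.
\end{assc}
In \ref{ass:add}, observed and hidden parents may interact in any way. We call $\mathfrak{C}$ an additive noise model (ANM) with hidden variables if \ref{ass:add} holds for all observed variables. Condition \ref{ass:tail} concerns only the observed distribution. It holds for bounded and sub-Gaussian variables, and it makes the moment generating function $L_{X_j}(z)=\EE[e^{zX_j}]$ an entire function of $z\in\CC$. For bounded $X_j$, \ref{ass:add} implies the other two conditions.

\subsection{Roadmap of the argument}\label{roadmap}
Suppose that $X_j=U+\xi_j$, where $\xi_j$ is uniform on $[-a,a]$ and $U$ collects the effects of all parents. Fix all other noise terms. As $\xi_j$ varies, $\cos(\pi X_j/a)$ runs through one full period, so its mean is zero whatever the value of $U$. Hence, it is uncorrelated with every bounded function of variables that $X_j$ does not affect. The frequency $\pi/a$ is unknown, and other noise distributions call for complex frequencies. This leads to the hypothesis
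\begin{equation}\label{eq:H0}
H_{0,jk}:\quad \EE\big[e^{zX_j}\mid X_k\big]=0 \ \text{ almost surely, for some } z\in\CC .
\end{equation}
We first show that $j\notin\AN(k)$ implies $H_{0,jk}$. For the converse, note that $z$ in \eqref{eq:H0} must be a zero of $L_{X_j}$. There are only countably many zeros, and they do not depend on the mechanisms downstream of $X_j$. For each of them, $\EE[e^{zX_j}\mid X_j]$ is not zero, and we show that a non-zero conditional mean is passed on along every generic edge.

\subsection{A restriction that survives marginalization}\label{sound}
\begin{theo}\label{theo:sound}
Assume the model \eqref{eq:SCM} with \ref{ass:add}--\ref{ass:tail} for $X_j$. Then, there is a $z_0\in\CC$ such that
\begin{equation}\label{eq:annih}
\EE\big[e^{z_0X_j}\mid (\xi_l)_{l\neq j}\big]=0 .
\end{equation}
In particular, $H_{0,jk}$ holds for every $k\ne j$ with $j\notin\AN(k)$. If $|X_j|\le1$ and $\Var(\xi_j)\ge\sigma^2>0$, one can choose $|z_0|\le4/\sigma^2$.
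\end{theo}
Only the equation of $X_j$ is restricted. Thus, a violation of $H_{0,jk}$ shows that $X_j$ is an ancestor of $X_k$, however misspecified the additive noise model is for the other variables. No faithfulness is involved.

\subsection{Identifiability}\label{complete}
The converse has exceptions. Let $X_1$ be uniform on $[0,1]$ and $X_2\leftarrow\cos(4\pi X_1)+\xi_2$. Shifting $X_1$ by $1/2$ modulo $1$ shows that $H_{0,12}$ holds with $z=2\pi\ii$. To make precise that such cases are rare, we start from an arbitrary model \eqref{eq:SCM}, fix a strictly increasing function $\phi$, and attach a real coefficient to each edge:
\begin{equation}\label{eq:pert}
\mathfrak{C}_\theta:\quad Z_k\leftarrow f_k\big(\mathbf{Z}_{\PA(k)},\xi_k\big)+\sum_{l\in\PA(k)}\theta_{lk}\,\phi(Z_l).
\end{equation}
This preserves \ref{ass:add} and \ref{ass:ng}. We require the following.
\begin{assc}\label{ass:phi}
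$\EE[e^{r|\phi(Z_l)|}]<\infty$ in $\mathfrak{C}_\theta$ for all $\theta$, $l$ and $r>0$.
\end{assc}
For bounded $\phi$, such as $\phi=\tanh$, this is no restriction on the model.

\begin{theo}\label{theo:generic}
Assume \ref{ass:phi}. For Lebesgue-almost every $\theta$, the following hold in $\mathfrak{C}_\theta$ for all observed pairs such that $j\in\AN(k)$ and $X_j$ fulfils \ref{ass:tail}.
\begin{enumerate}
\item[(a)] $H_{0,jk}$ is false.
\item[(b)] In every SCM that generates the same distribution of $(X_j,X_k)$ and fulfils \ref{ass:add} and \ref{ass:ng} for $X_j$, the variable $X_j$ is an ancestor of $X_k$.
\end{enumerate}
\end{theo}
Hence, for almost every $\theta$ at which the observed variables fulfil \ref{ass:add}--\ref{ass:tail},
\begin{equation*}
j\in\AN(k)\quad\Longleftrightarrow\quad H_{0,jk}\ \text{is false}.
\end{equation*}
The mechanisms $f_k$ and the noise distributions are not assumed to be generic. The competing model in (b) need not be generic either, and it can have any hidden structure. The pairs covered include those joined by both a direct edge and a confounder, and those joined only through hidden mediators.

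Some classes of models have no exceptions at all.
\begin{prop}\label{prop:det}
Let $X_j$ fulfil \ref{ass:tail}. Then, $H_{0,jk}$ is false in each of the following cases.
\begin{enumerate}
\item[(a)] $(X_j,X_k)$ is bounded, and its support has only one point with maximal second coordinate. This holds if $j\in\AN(k)$, all noise terms are bounded, and all $f_l$ in \eqref{eq:SCM} are continuous and strictly increasing in each argument.
\item[(b)] There is a path $j=k_0\to\cdots\to k_m=k$ with $Z_{k_i}\leftarrow g_i(Z_{k_{i-1}})+\xi_{k_i}$ for $i\geq1$, where each $g_i$ is strictly monotone and the characteristic function of each $\xi_{k_i}$ is non-zero on a dense set.
\end{enumerate}
\end{prop}

Gaussian noise has no zero, and linear Gaussian models are not identifiable. We can nevertheless admit Gaussian noise, in both the true and the competing model, if the perturbation has a nonlinear part.
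\begin{theo}\label{theo:gauss}
Assume the model \eqref{eq:SCM} with $|f_k(\mathbf{z},u)|\le C(1+\|\mathbf{z}\|+|u|)$ for some $C$, and let all $\xi_k$ fulfil the tail condition in \ref{ass:tail}. Add $\sum_{l\in\PA(k)}(\theta_{lk}Z_l+\eta_{lk}|Z_l|)$ to the equation of each $Z_k$. For Lebesgue-almost every $(\theta,\eta)$ and all observed pairs with $j\in\AN(k)$, the variable $X_j$ is an ancestor of $X_k$ in every SCM that generates the same distribution of $(X_j,X_k)$ and fulfils \ref{ass:add} for $X_j$.
\end{theo}
If the true model is an ANM with hidden variables, its ancestral relation is therefore the smallest one among all such models that fit the distribution.

\subsection{Limits of identifiability}\label{limits}
The tail condition cannot be relaxed.
\begin{theo}\label{theo:tails}
\leavevmode
\begin{enumerate}
\item[(a)] For every $c>0$, there is a model $X_1\leftarrow\xi_1$, $X_2\leftarrow\theta\tanh(X_1)+\xi_2$ with \ref{ass:add} and \ref{ass:ng} for both variables and
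\begin{equation*}
\log\PP(|X_1|>x)/(x\log x)\to-c
\end{equation*}
that has the following property. For every $\theta$, the same distribution is generated by an SCM with \ref{ass:add} and \ref{ass:ng} for both variables in which $1\notin\AN(2)$.
\item[(b)] Let $(X_1,\ldots,X_p)$ have a positive density with Lipschitz logarithm. For every ordering of the variables, this density is generated by an SCM with \ref{ass:add} and \ref{ass:ng} for all observed variables in which no variable is an ancestor of an earlier one.
\end{enumerate}
\end{theo}
Part (b) covers every model in which all equations have Lipschitz mechanisms and additive Laplace, logistic or Student noise. For these, the additive noise assumption excludes no causal order once hidden variables are allowed.

Even with light tails, confounding cannot be detected.
\begin{prop}\label{prop:unconf}
Every ANM with hidden variables has the same observed distribution as one in which each hidden variable has no parent and only one child.
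\end{prop}
Thus, sizes of causal effects require further assumptions; see Section \ref{effects}. The proposition also bears on a remark of \cite{schultheiss2024assessing}, who know of no proxy for independence from the hidden causes alone. Within ANMs with hidden variables, the absence of confounding cannot be refuted.

\section{Estimating the ancestral relation}\label{estim}
We now have $n$ i.i.d.\ observations, and $\mathbf{x}_j=(x_{1j},\ldots,x_{nj})^\top$ denotes those of $X_j$. Except in Section \ref{unbounded}, we assume the following.
\begin{assd}\label{ass:bounded}
Each observed variable fulfils \ref{ass:add} with $|X_j|\le1$ and $\Var(\xi_j)\ge\sigma^2$ for a known $\sigma>0$.
\end{assd}
Some lower bound on the noise is needed for a uniformly valid test to have power. If $(X_j,X_k)$ has a density, adding a little independent uniform noise to $X_j$ makes $H_{0,jk}$ true and changes the distribution arbitrarily little in total variation.

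\subsection{A test without regression}
Let $R=4/\sigma^2$ and $w_z(x)=\exp(zx-|\re z|)$, such that $|w_z|\le1$ on $[-1,1]$. Define
\begin{equation*}
F_{jk}(z,y)=\EE\big[w_z(X_j)\ind{X_k\le y}\big]\quad\text{and}\quad
\Delta_{jk}=\min_{|z|\le R}\ \sup_{y}|F_{jk}(z,y)| .
\end{equation*}
We have $\Delta_{jk}=0$ if and only if $H_{0,jk}$ holds with some $|z|\le R$. For the sample version, take the points $(a+\ii b)/\sqrt n$ with integers $|a|,|b|\le\lceil R\sqrt n\rceil$, and let $\mathcal{G}$ be their projection onto the disc $|z|\le R$. Every point of the disc is within $n^{-1/2}$ of $\mathcal{G}$, and $|\mathcal{G}|\le9R^2n$ since $R\geq4$. Our statistic is
\begin{equation*}
T(\mathbf{x}_j,\mathbf{x}_k)=\min_{z\in\mathcal{G}}\ \max_y\Big|\frac1n\sum_{i=1}^nw_z(x_{ij})\ind{x_{ik}\le y}\Big| .
\end{equation*}
After sorting by $\mathbf{x}_k$, the inner maximum is taken over $n$ cumulative sums. Hence, Algorithm \ref{alg} needs $\mathcal{O}(p^2R^2n^2+p^3)$ arithmetic operations.

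\begin{algorithm}[h!]
\caption{Selection of ancestral pairs}\label{alg}
\hspace*{\algorithmicindent}\textbf{Input} data $\mathbf{x}\in\RR^{n\times p}$, radius $R$, and level $\alpha \in (0,1)$\\
\hspace*{\algorithmicindent}\textbf{Output} estimated ancestral relation $\hat A$
\begin{algorithmic}[1]
\State $\tau=\big(6+\sqrt{2\log(p^2/\alpha)}\big)/\sqrt n$
\State $\hat A_0=\{(j,k): j\neq k,\ T(\mathbf{x}_j,\mathbf{x}_k)>\tau\}$
\State Let $\hat A$ be the transitive closure of $\hat A_0$
\end{algorithmic}
\end{algorithm}

\begin{theo}\label{theo:test}
Assume the model \eqref{eq:SCM} with \ref{ass:bounded}.
\begin{enumerate}
\item[(a)] With probability at least $1-\alpha$, every $(j,k)\in\hat A$ fulfils $j\in\AN(k)$.
\item[(b)] With probability at least $1-\alpha$, $\hat A$ contains every pair with
\begin{equation*}
\sqrt n\,\Delta_{jk}>10+2\sqrt{2\log(9R^2np^2/\alpha)} .
\end{equation*}
\end{enumerate}
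\end{theo}
The level is valid for every sample size, uniformly over all mechanisms and hidden structures. Up to a logarithm, the detection threshold has the parametric order.

\subsection{Polynomial sample size}
Theorem \ref{theo:generic} shows that $\Delta_{jk}$ is generically positive. For a bound on the sample size, we need to know how small it can be. We take \eqref{eq:pert} with $\phi(x)=x$ and draw $\theta$ once, before the data are generated.
\begin{assd}\label{ass:smooth}
The $\theta_{lk}$ are independent, with densities bounded by $\kappa\ge1$. For every $\theta$ in the support, $\mathfrak{C}_\theta$ fulfils \ref{ass:bounded} and its hidden variables are bounded.
\end{assd}
For example, let all equations have additive noise with variance at least $\sigma^2$, let $|f_k|\le1/4$ and $|\xi_k|\le1/4$, and let each node have at most $d$ parents. Then, coefficients that are uniform on $[-1/(2d),1/(2d)]$ fulfil \ref{ass:smooth} with $\kappa=d$.

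\begin{theo}\label{theo:poly}
Assume \ref{ass:smooth}. Let $K=\lceil6R+6\rceil$ and $\epsilon\in(0,1)$.
\begin{enumerate}
\item[(a)] If there is a directed path from $X_j$ to $X_k$ with at most $m$ edges, then, with probability at least $1-\epsilon$ over $\theta$,
\begin{equation*}
\Delta_{jk}\ge\Big(\frac{\epsilon}{6\kappa mK^2}\Big)^{mK^2}.
\end{equation*}
\item[(b)] Suppose that every observed pair with $j\in\AN(k)$ is joined by a directed path on which fewer than $m$ consecutive nodes are hidden. There is a universal constant $C$ such that, for
\begin{equation*}
n\ge C\delta^{-2}\log\frac{p}{\alpha\delta},\quad\text{where}\quad\delta=\Big(\frac{\epsilon}{6\kappa mK^2p^2}\Big)^{mK^2},
\end{equation*}
$\hat A$ equals the ancestral relation with probability at least $1-\epsilon-2\alpha$ over $\theta$ and the data.
\end{enumerate}
\end{theo}
For fixed $\sigma$ and $m$, sample size and running time are polynomial in $p$, $\kappa$, $1/\epsilon$ and $\log(1/\alpha)$. If the hidden variables have no observed ancestors, then $m=1$. The in-degree and the number of hidden variables enter at most through $\kappa$. The mechanisms can be arbitrary bounded functions of all their parents, so they cannot themselves be learned from that few observations. The exponent is of order $m/\sigma^4$. It is large, and we have not optimized it.

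\subsection{Unbounded variables}\label{unbounded}
Without boundedness, the statistic is still $\sqrt n$-consistent.
\begin{prop}\label{prop:unbounded}
Let $X_j$ fulfil \ref{ass:tail}, and fix any $R>0$. Then, $T(\mathbf{x}_j,\mathbf{x}_k)=\Delta_{jk}+\mathcal{O}_p(n^{-1/2})$.
\end{prop}
Suppose that all observed variables fulfil \ref{ass:add}--\ref{ass:tail}, that $R$ is at least $|z_0|$ from Theorem \ref{theo:sound} for each of them, and that Theorem \ref{theo:generic}(a) applies. Then, Algorithm \ref{alg} with the threshold $\tau=n^{-1/4}$ recovers the ancestral relation with probability tending to one.

\section{Confounded causal effects}\label{effects}
The causal well-specification of \cite{schultheiss2024assessing} has two parts: the effect is additively separable from the hidden causes, and the predictor is conditionally independent of them. For the total effect of one predictor, \eqref{eq:annih} permits inference without the second part. Let $X=X_j$ and $Y=X_k$, and write $X=U+\xi_j$ as in \ref{ass:add}.
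\begin{assc}\label{ass:sep}
There are a function $h$ and a function $V$ of $(\xi_l)_{l\ne j}$ such that $Y=h(X)+V$, both observationally and under interventions on $X$.
\end{assc}
The dependence between $U$ and $V$ is unrestricted. We invert our test in the manner of \cite{anderson1949estimation}.
\begin{prop}\label{prop:effect}
Assume \ref{ass:add}--\ref{ass:tail} for $X$, and \ref{ass:sep}.
\begin{enumerate}
\item[(a)] If $|X|\le1$ and $\Var(\xi_j)\ge\sigma^2$, then $h$ lies with probability at least $1-\alpha$ in
\begin{equation*}
\big\{g:\ \sqrt n\,T\big(\mathbf{x}_j,\mathbf{x}_k-g(\mathbf{x}_j)\big)\le6+\sqrt{2\log(1/\alpha)}\big\}.
\end{equation*}
\item[(b)] Let $h(x)=\beta x$, and let $\Gamma$ be the set of $\gamma \in \RR$ with $\EE[e^{zX}\mid Y-\gamma X]=0$ for some $z$. Then, $\Gamma$ is countable and contains $\beta$. A value $\gamma\neq\beta$ is in $\Gamma$ if and only if $\EE[e^{zU}\mid V+(\beta-\gamma)U]=0$ for some $z$.
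\end{enumerate}
\end{prop}
In (b), we get $\Gamma=\{\beta\}$ if $U$ is Gaussian, as $L_U$ then has no zero. By the proof of Proposition \ref{prop:det}(a), the same is true if $(U,V)$ is bounded and, for each $c\neq0$, $v+cu$ has a unique maximizer on its support. For a confounder that acts linearly, identification without instruments is studied by \cite{hoyer2008estimation} and \cite{lewbel2024identification}.

\section{Conclusion}
Hidden variables destroy the independence of regression residuals, but the zeros of the noise's moment generating function are inherited by the observed variable. For tails lighter than Poisson, this suffices to identify the ancestral relation generically, whatever the hidden structure. The resulting test compares two variables at a time and fits no regression function.

We have not addressed which ancestors are direct parents. The finite sample guarantees need bounded variables and a lower bound on the noise variance, and they do not cover Gaussian noise. Their constants are conservative, and we have not studied the test empirically. The optimal exponent in Theorem \ref{theo:poly} remains open.

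\newpage
\appendix
\section{Proofs}\label{proofs}
Let $G$ be an integrable complex random variable and $A$ a real one. We write $\EE[G\mid A]\ne0$ if this conditional mean is not almost surely zero. A finite complex measure is determined by its Fourier transform, so
\begin{equation}\label{eq:fourier}
\EE[G\mid A]=0\quad\Longleftrightarrow\quad\EE[Ge^{\ii tA}]=0\quad\forall t\in\RR .
\end{equation}
By continuity, a dense set of $t$ suffices.

\subsection{Proof of Theorem \ref{theo:sound}}
We use Ostrovskii's extension of the Marcinkiewicz theorem. Proofs are given by \cite{vishnyakova1991conjecture} and \cite{eremenko2021stability}.
\begin{lemm}[Ostrovskii]\label{lemm:ostr}
Let $L_\xi(z)=\EE[e^{z\xi}]$ be entire and without zeros, and suppose that $\log^+\log\max_{|z|\le r}|L_\xi(z)|=o(r)$ as $r\to\infty$. Then, $\xi$ is Gaussian or constant.
\end{lemm}
Write $X_j=U+\xi_j$, where $U$ is a function of $(\xi_l)_{l\neq j}$. Choose $a$ with $\PP(|U|\le a)\ge1/2$. By independence, $\PP(|\xi_j|>x)\le2\PP(|X_j|>x-a)$, so $\xi_j$ fulfils the tail condition in \ref{ass:tail}. Fix $c>0$. For large $r$ and $x\ge x_r=e^{(r+1)/c}$, we have $\PP(|\xi_j|>x)\le e^{-cx\log x}\le e^{-(r+1)x}$. Therefore,
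\begin{equation*}
\EE\big[e^{r|\xi_j|}\big]\le e^{rx_r}+\int_{x_r}^\infty re^{-x}dx\le e^{rx_r}+r .
\end{equation*}
This gives $\limsup_r r^{-1}\log\log\EE[e^{r|\xi_j|}]\le1/c$ for every $c$. By \ref{ass:add}, \ref{ass:ng} and Lemma \ref{lemm:ostr}, $L_{\xi_j}$ has a zero $z_0$. As $e^{z_0X_j}$ is integrable,
\begin{equation*}
\EE\big[e^{z_0X_j}\mid(\xi_l)_{l\neq j}\big]=e^{z_0U}L_{\xi_j}(z_0)=0 .
\end{equation*}
If $k\neq j$ and $j\notin\AN(k)$, then $X_k$ is a function of $(\xi_l)_{l\ne j}$, and $H_{0,jk}$ follows.

Now let $|X_j|\le1$. Then, $|\xi_j-b|\le1$ for some constant $b$, and $L_{\xi_j-b}$ has the same zeros as $L_{\xi_j}$. Suppose that there is none in $|z|<r$. On this disc, $\psi=\log L_{\xi_j-b}$ is analytic with $\psi(0)=0$ and $\re\psi\le r$. Carath\'eodory's inequality for Taylor coefficients gives $|\psi''(0)|/2\le2r/r^2$. Since $\psi''(0)=\Var(\xi_j)$, we obtain $r\le4/\sigma^2$. Hence, there is a zero with $|z_0|\le4/\sigma^2$.

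\subsection{Proof of Theorem \ref{theo:generic}}\label{proof:generic}
The following lemma carries a non-zero conditional mean across one edge. It is in the spirit of results that recover a distribution from infinitely many projections \citep{renyi1952projections}.
\begin{lemm}\label{lemm:edge}
Let $G$ be a complex and $A,W$ real random variables with $\EE[|G|e^{r|A|}]<\infty$ for all $r>0$. If $\EE[G\mid A]\neq0$, then $\EE[G\mid\theta A+W]=0$ for at most countably many $\theta\in\RR$.
\end{lemm}
\begin{proof}
The function $\Lambda(s,t)=\EE[Ge^{\ii sA+\ii tW}]$ is entire in $s$ and continuous in $t\in\RR$. By \eqref{eq:fourier}, $\Lambda(s_0,0)\ne0$ for some real $s_0$. Thus, $\Lambda(s_0,t_0)\ne0$ for some $t_0\neq0$, and $\Lambda(\cdot,t_0)$ has at most countably many zeros. If $\EE[G\mid\theta A+W]=0$, then $\theta t_0$ is one of them.
\end{proof}

Part (b) follows from (a) by applying Theorem \ref{theo:sound} to the competing model, because \ref{ass:tail} and $H_{0,jk}$ are properties of the distribution of $(X_j,X_k)$. For (a), it suffices to consider one pair with $j\in\AN(k)$.

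Let $\mathcal{N}$ be the set of $\theta$ for which $\EE[e^{r|X_j|}]<\infty$ for all $r$ and $H_{0,jk}$ holds. The first condition defines a Borel set. On it, $D(\theta,z)=\sup_{t\in\mathbb{Q}}|\EE[e^{zX_j+\ii tX_k}]|$ is Borel in $\theta$ and continuous in $z$. By \eqref{eq:fourier}, $H_{0,jk}$ means that $\min_{|z|\le r}D(\theta,z)=0$ for some integer $r$. This minimum equals an infimum over a countable dense set, so $\mathcal{N}$ is Borel.

Choose a path $j=k_0\to k_1\to\cdots\to k_m=k$, call its coefficients $\theta_1,\ldots,\theta_m$, and fix all other coefficients. By acyclicity, $X_j$ does not depend on $\theta_1,\ldots,\theta_m$, and
\begin{equation}\label{eq:path}
Z_{k_i}=\theta_i\,\phi(Z_{k_{i-1}})+W_i,\quad\text{where $X_j$, $Z_{k_{i-1}}$ and $W_i$ do not depend on $\theta_i,\ldots,\theta_m$.}
\end{equation}
Indeed, $W_i$ is a function of $\xi_{k_i}$ and the parents of $k_i$, while $\theta_i,\ldots,\theta_m$ affect only $k_i$ and its descendants.

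If $X_j$ lacks an exponential moment, the corresponding section of $\mathcal{N}$ is empty. Otherwise, $L_{X_j}$ is entire with $L_{X_j}(0)=1$, so it has at most countably many zeros. Any $z$ in \eqref{eq:H0} is one of them. Fix a zero $z$, and define the Borel sets
\begin{equation*}
B_i=\big\{(\theta_1,\ldots,\theta_i):\ \EE[e^{zX_j}\mid Z_{k_i}]=0\big\},\qquad i=0,\ldots,m .
\end{equation*}
The set $B_0$ is empty, since $e^{zX_j}$ does not vanish. For $(\theta_1,\ldots,\theta_{i-1})\notin B_{i-1}$, we apply Lemma \ref{lemm:edge} with $G=e^{zX_j}$, $A=\phi(Z_{k_{i-1}})$ and $W=W_i$. Its moment condition follows from \ref{ass:phi} and the Cauchy--Schwarz inequality. Further, $A$ generates the same $\sigma$-algebra as $Z_{k_{i-1}}$. Hence, the section of $B_i$ over this point is countable. By induction and Fubini's theorem, $B_m$ is a null set. The union over all zeros is a null set as well, and Fubini's theorem for the remaining coefficients shows that $\mathcal{N}$ is null.

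\subsection{Proof of Proposition \ref{prop:det}}
(a) Let $(x^*,y^*)$ be the maximal point. By compactness of the support, $|X_j-x^*|$ is uniformly small on the event $\{X_k>y^*-u\}$ for small $u>0$, and this event has positive probability. Thus, $\EE[e^{zX_j}\mid X_k>y^*-u]\to e^{zx^*}\ne0$ as $u\downarrow0$, for every $z$. In the monotone case, the support of $(X_j,X_k)$ is a continuous image of the product of the supports of the noise terms. The variable $X_k$ is strictly increasing in each $\xi_l$ with $l\in\AN(k)\cup\{k\}$. So, it is maximal only if all of these are maximal, and they determine $X_j$.

(b) We have $\EE[e^{zX_j+\ii tZ_{k_i}}]=\EE[e^{\ii t\xi_{k_i}}]\,\EE[e^{zX_j+\ii tg_i(Z_{k_{i-1}})}]$. By \eqref{eq:fourier} and strict monotonicity of $g_i$, $\EE[e^{zX_j}\mid Z_{k_i}]=0$ implies $\EE[e^{zX_j}\mid Z_{k_{i-1}}]=0$. Hence, $H_{0,jk}$ would imply $e^{zX_j}=0$.

\subsection{Proof of Theorem \ref{theo:gauss}}
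For all coefficients, each $|Z_l|$ is bounded by a constant multiple of $1+\sum_k|\xi_k|$. Hence, all variables fulfil the tail condition. For fixed $\eta$, Theorem \ref{theo:generic} applies with $\phi(x)=x$. The exceptional set is Borel in $(\theta,\eta)$ by the argument in Section \ref{proof:generic}, and so it is null. This deals with competing models in which the noise of $X_j$ is not Gaussian.

For the Gaussian case, let $\mathcal{V}$ be the linear space of integrable random variables $V$ for which there is a $c \in \mathbb{N}$ with
\begin{equation*}
\big|\EE[Ve^{\ii\omega X_j}]\big|\le ce^{-\omega^2/c}\quad\forall\omega\in\RR .
\end{equation*}
Suppose that, in a competing model, $j\notin\AN(k)$ and $X_j$ has additive Gaussian noise with variance $s^2>0$. This noise is independent of $X_k$ and of the parents of $X_j$. Thus, $|\EE[Ve^{\ii\omega X_j}]|\le e^{-s^2\omega^2/2}\EE|V|$ for $V=1$ and $V=X_k$. Both $1$ and $X_k$ then belong to $\mathcal{V}$, which is a Borel condition on $(\theta,\eta)$. We show that it holds only on a null set.

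Take a path as in Section \ref{proof:generic}. Fix all coefficients except $\eta_1$ on its first edge and $\theta_2,\ldots,\theta_m$ on the others. This fixes $X_j$, and we may assume $1\in\mathcal{V}$. By Fourier inversion, $X_j$ has a density $g$ that extends to an entire function. If $|X_j|$ were in $\mathcal{V}$, then $|x|g(x)$ would extend to an entire function too. By the identity theorem, this function would equal both $xg(x)$ and $-xg(x)$, which contradicts $g\not\equiv0$. Hence, $|X_j|\notin\mathcal{V}$. As in \eqref{eq:path}, we have $Z_{k_1}=\eta_1|X_j|+W_1$. By linearity of $\mathcal{V}$, this lies in $\mathcal{V}$ for at most one $\eta_1$. Likewise, if $Z_{k_{i-1}}\notin\mathcal{V}$, then $Z_{k_i}=\theta_iZ_{k_{i-1}}+W_i$ lies in $\mathcal{V}$ for at most one $\theta_i$. Fubini's theorem completes the proof.

\subsection{Proof of Proposition \ref{prop:unconf} and Theorem \ref{theo:tails}}
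\begin{lemm}\label{lemm:build}
Suppose that, for each $j\le p$, the law of $(X_1,\ldots,X_j)$ is the convolution of a probability measure $\mu_j$ on $\RR^j$ with the law of $(0,\ldots,0,M_j)$. Then, the law of $(X_1,\ldots,X_p)$ is generated by an SCM of the form $X_j\leftarrow Q_j(X_1,\ldots,X_{j-1},H_j)+M_j$, where the hidden $H_j$ and the $M_j$ are jointly independent.
\end{lemm}
\begin{proof}
The first $j-1$ coordinates of $\mu_j$ have the law of $(X_1,\ldots,X_{j-1})$. Let $Q_j$ be the conditional quantile function of the last coordinate given these, and let $H_j$ be uniform on $(0,1)$. The claim follows by induction on $j$.
\end{proof}
For Proposition \ref{prop:unconf}, list the observed variables in a causal order and apply the lemma with $M_j=\xi_j$.

For Theorem \ref{theo:tails}(b), list the variables in the given order. Let $\ell>0$ be a Lipschitz constant of the log-density. The bound $g(\mathbf{x})\le e^{\ell\|\mathbf{x}-\mathbf{x}'\|}g(\mathbf{x}')$ is preserved when coordinates are integrated out. Hence, the density $g_j$ of $(X_1,\ldots,X_j)$ also has an $\ell$-Lipschitz logarithm. With $b=1/(2\ell)$, the function $u_j=g_j+b\,\partial_jg_j$ is non-negative almost everywhere. Denoting the $j$th unit vector by $\mathbf{e}_j$,
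\begin{equation*}
\int_0^\infty b^{-1}e^{-t/b}u_j(\mathbf{x}-t\mathbf{e}_j)\,dt=-\int_0^\infty\frac{d}{dt}\Big(e^{-t/b}g_j(\mathbf{x}-t\mathbf{e}_j)\Big)dt=g_j(\mathbf{x}).
\end{equation*}
By Tonelli's theorem, $u_j$ is a probability density. Lemma \ref{lemm:build} applies with exponentially distributed $M_j$.

For Theorem \ref{theo:tails}(a), let $X_1=(P+B)/c$, where $P$ is Poisson with mean $1$ and $B$ is independent and uniform on $[0,1)$. This has the stated tail. Let $\xi_2$ have the density $g(y)=e^{-|y|}/2$. The density of $(P,B,X_2)$ at $(k,b,y)$ is
\begin{equation*}
\pi_k=\frac{e^{-1}g(y-\theta)}{k!}\,v_k,\quad\text{where}\quad v_k=\frac{g\big(y-\theta\tanh((k+b)/c)\big)}{g(y-\theta)} .
\end{equation*}
With $r=e^{-2/c}<1$, we have $|\log v_k|\le2|\theta|r^k$. Thus, $v_k\ge c_1>0$ and $|v_k-1|\le c_2r^k$, uniformly in $(k,b,y)$. For $\lambda>0$, define
\begin{equation*}
u_k=e^\lambda\sum_{i=0}^k\frac{(-\lambda)^{k-i}}{(k-i)!}\pi_i=\frac{e^{\lambda-1}g(y-\theta)}{k!}\,s_k,\qquad s_k=\sum_{i=0}^k\binom ki(-\lambda)^{k-i}v_i .
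\end{equation*}
Convolving $(u_k)$ with the Poisson weights $e^{-\lambda}\lambda^k/k!$ returns $(\pi_k)$. Further, $s_k\ge(1-\lambda)^k-c_2(\lambda+r)^k$. Hence, there is a $k_0$ such that $s_k>0$ for all $k\ge k_0$ and all $\lambda\le(1-r)/4$. For $k<k_0$, $s_k$ tends to $v_k\ge c_1$ as $\lambda\to0$, uniformly in $(b,y)$. So, for small $\lambda$, $u_k$ is non-negative everywhere, and it is a probability density by Tonelli's theorem. We apply Lemma \ref{lemm:build} to the order $(X_2,X_1)$. The noise of $X_2$ has the law of $X_2$, which is not Gaussian because of its exponential tails. The noise of $X_1$ is $1/c$ times a Poisson variable with mean $\lambda$.

\subsection{Proof of Theorem \ref{theo:test} and Proposition \ref{prop:unbounded}}\label{proof:test}
\begin{lemm}\label{lemm:conc}
Let $(G_i,A_i)$ be i.i.d.\ copies of $(G,A)$, with $G$ complex and $A$ real. Define
\begin{equation*}
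S=\sup_y\Big|\frac1n\sum_{i=1}^nG_i\ind{A_i\le y}-\EE\big[G\ind{A\le y}\big]\Big| .
\end{equation*}
Then, $\EE[S]\le4(\EE|G|^2/n)^{1/2}$. If $|G|\le1$, then $\PP(\sqrt nS>4+u)\le e^{-u^2/2}$ for $u\ge0$.
\end{lemm}
\begin{proof}
By symmetrization, $\EE[S]$ is at most $2/n$ times the expectation of $\sup_y|\sum_i\varepsilon_iG_i\ind{A_i\le y}|$, where the $\varepsilon_i$ are independent random signs. Condition on the data and sort them by $A_i$. The supremum is then bounded by the maximum modulus of a martingale. By Doob's inequality, its conditional second moment is at most $4\sum_i|G_i|^2$. This gives the first claim. If $|G|\le1$, replacing one observation changes $S$ by at most $2/n$. The second claim follows from the bounded difference inequality \citep{mcdiarmid1989method}.
\end{proof}
Since $|e^a-e^b|\le|a-b|$ for $\re a,\re b\le0$, we have
\begin{equation}\label{eq:lip}
|w_z(x)-w_{z'}(x)|\le2|z-z'|\quad\text{for }|x|\le1 .
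\end{equation}
Let $k \neq j$ and $j\notin\AN(k)$. By Theorem \ref{theo:sound}, $F_{jk}(z_0,\cdot)=0$ for some $|z_0|\le R$. By \eqref{eq:lip}, there is a non-random $z\in\mathcal{G}$ with $\sup_y|F_{jk}(z,y)|\le2/\sqrt n$. Lemma \ref{lemm:conc} at this point gives
\begin{equation}\label{eq:level}
\PP\big(\sqrt n\,T(\mathbf{x}_j,\mathbf{x}_k)>6+u\big)\le e^{-u^2/2}.
\end{equation}
A union bound over the pairs proves (a) for $\hat A_0$. It extends to $\hat A$ because the ancestral relation is transitive.

For (b), let $u=\sqrt{2\log(9R^2np^2/\alpha)}$. Apply Lemma \ref{lemm:conc} to all pairs and all grid points. With probability at least $1-\alpha$, we get $\sqrt n\,T(\mathbf{x}_j,\mathbf{x}_k)\ge\sqrt n\Delta_{jk}-4-u$ for all pairs. The claim follows from $\sqrt n\tau\le6+u$.

For Proposition \ref{prop:unbounded}, let $S(z)$ be the quantity in Lemma \ref{lemm:conc} for $G=e^{zX_j}$ and $A=X_k$. For fixed $y$, the difference inside the modulus is entire in $z$. By Cauchy's formula, $\sup_{|z|\le R}S(z)$ is at most twice the average of $S$ over the circle $|z|=2R$. Its expectation is therefore at most $8(\EE[e^{4R|X_j|}]/n)^{1/2}$. The factor $e^{-|\re z|}\le1$ can only reduce the error. Finally, $F_{jk}(z,y)$ is Lipschitz in $z$ on the disc, uniformly in $y$. So, restricting to $\mathcal{G}$ changes the minimum by $\mathcal{O}(n^{-1/2})$.

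\subsection{Proof of Theorem \ref{theo:poly}}
We need bounds on the moment generating function that hold uniformly over all distributions on $[-1,1]$.
\begin{lemm}\label{lemm:zeros}
Let $|X|\le1$, $L=L_X$, $\rho\ge1$ and $K=\lceil6\rho\rceil$. Let $\zeta_1,\ldots,\zeta_J$ be the zeros of $L$ in $|z|<2\rho$, listed with multiplicity. Then, $J\le K$, and for every $|z|\le\rho$,
\begin{equation*}
|L(z)|\ge e^{-4\rho}\prod_{i=1}^J\frac{|z-\zeta_i|}{3\rho}\qquad\text{and}\qquad\max_{0\le d\le K}|L^{(d)}(z)|\ge\frac{e^{-\rho}}2 .
\end{equation*}
\end{lemm}
\begin{proof}
We have $L(0)=1$ and $|L^{(d)}(z)|\le e^{|z|}$ for all $d\geq0$. Jensen's formula on the circle of radius $4\rho$ gives $J\log2\le4\rho$, so $J\le K$.

Consider the Blaschke product $B(z)=\prod_i2\rho(z-\zeta_i)/(4\rho^2-\bar\zeta_iz)$, which has modulus $1$ on $|z|=2\rho$. On $|z|<2\rho$, the function $g=L/B$ is analytic and without zeros. It fulfils $|g|\le e^{2\rho}$ by the maximum principle, and $|g(0)|\ge1$. By Harnack's inequality, the non-negative harmonic function $2\rho-\log|g|$ is at most $6\rho$ on $|z|\le\rho$. Thus, $|g(z)|\ge e^{-4\rho}$ there. The first bound follows from $|4\rho^2-\bar\zeta_iz|\le6\rho^2$.

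For the second bound, expand $1=L(0)=\sum_dL^{(d)}(z)(-z)^d/d!$. The terms with $d>K$ contribute at most
\begin{equation*}
e^\rho\sum_{d>K}\frac{\rho^d}{d!}\le e^\rho\,2^{-K-1}e^{2\rho}\le\frac12 .
\end{equation*}
The other terms contribute at most $e^\rho\max_{d\le K}|L^{(d)}(z)|$.
\end{proof}

We prove (a). Let $\rho=R+1$, which gives the $K$ of the theorem. Since $\sigma\leq1$, we have $K\ge30$. Let $t=\epsilon/(2\kappa mK^2)\le1$. Take a path with $m'\le m$ edges as in \eqref{eq:path}, and condition on all coefficients off this path. This fixes $L=L_{X_j}$ and its zeros.

\emph{Step 1: a lower bound at each zero.} Let $\zeta$ be a zero with $|\zeta|\le\rho$. By Lemma \ref{lemm:zeros}, there is a $d\in\{1,\ldots,K\}$ with $|L^{(d)}(\zeta)|\ge e^{-\rho}/2$. Define
\begin{equation*}
a_i=\EE\big[e^{\zeta X_j}Z_{k_i}^d\big],\qquad i=0,\ldots,m',
\end{equation*}
where the expectation is taken for given $\theta$. Then, $a_0=L^{(d)}(\zeta)$. By \eqref{eq:path} with $\phi(x)=x$, and given $\theta_1,\ldots,\theta_{i-1}$, $a_i$ is a polynomial in $\theta_i$ of degree at most $d$. Its coefficients are finite by boundedness, and the coefficient of $\theta_i^d$ is $a_{i-1}$. Therefore, $|a_i|<t^d|a_{i-1}|$ is possible only if $a_{i-1}\neq0$ and $\theta_i$ is within distance $t$ of one of the $d$ complex roots. This has conditional probability at most $2t\kappa K$. We take a union bound over at most $m$ edges and at most $K$ zeros. With probability at least $1-\epsilon$, every zero with $|\zeta|\le\rho$ then fulfils
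\begin{equation*}
\big|\EE[e^{\zeta X_j}X_k^d]\big|\ge t^{mK}e^{-\rho}/2
\end{equation*}
for its own $d$. Since $X_k^d=1-\int_{-1}^1d\,y^{d-1}\ind{X_k\le y}\,dy$, the left side is at most $3e^\rho\sup_y|F_{jk}(\zeta,y)|$. Hence,
\begin{equation}\label{eq:atzero}
\sup_y|F_{jk}(\zeta,y)|\ge4s,\quad\text{where}\quad s=e^{-2\rho}t^{mK}/24 .
\end{equation}

\emph{Step 2: a lower bound on the whole disc.} Let $|z|\le R$. If $z$ is within distance $s$ of a zero $\zeta$, then $|\zeta|\le\rho$. In this case, \eqref{eq:lip} and \eqref{eq:atzero} give $\sup_y|F_{jk}(z,y)|\ge2s$. Otherwise, Lemma \ref{lemm:zeros} gives
\begin{equation*}
\sup_y|F_{jk}(z,y)|\ge|F_{jk}(z,1)|\ge e^{-\rho}|L(z)|\ge e^{-5\rho}\Big(\frac{s}{3\rho}\Big)^K .
\end{equation*}
The second bound is the smaller one. Using $\rho\le K/6$, $12K\le e^{K/3}$ and $2e\le6$, we conclude that
\begin{equation*}
\Delta_{jk}\ge e^{-K}\Big(\frac{e^{-K/3}}{12K}\Big)^Kt^{mK^2}\ge e^{-K^2}t^{mK^2}\ge\Big(\frac{\epsilon}{6\kappa mK^2}\Big)^{mK^2}.
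\end{equation*}

For (b), apply (a) with $\epsilon/p^2$ to all observed pairs that are joined by a directed path with at most $m$ edges. With probability at least $1-\epsilon$, all of them have $\Delta_{jk}\ge\delta$. By assumption, their transitive closure is the ancestral relation. Let $\Lambda=\log(p/(\alpha\delta))\ge1$, and write $n=x\delta^{-2}\Lambda$ with $x\ge C$. As $R\le1/\delta$, we have $\log(9R^2np^2/\alpha)\le8\Lambda+\log x$. The condition in Theorem \ref{theo:test}(b) thus holds for these pairs if $\sqrt{x\Lambda}>10+2\sqrt{16\Lambda+2\log x}$. This is true for all $\Lambda\ge1$ once $C$ is large enough. The two parts of Theorem \ref{theo:test} complete the proof.

\subsection{Proof of Proposition \ref{prop:effect}}
By \eqref{eq:annih} and \ref{ass:sep}, $\EE[e^{z_0X}\mid Y-h(X)]=0$. The derivation of \eqref{eq:level} uses only this identity, $|z_0|\le R$ and $|X|\le1$. This proves (a). The identity also shows that $\beta\in\Gamma$ in (b).

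If $\gamma\in\Gamma$, the corresponding $z$ is one of the countably many zeros of $L_X$. For each zero, Lemma \ref{lemm:edge} with $G=e^{zX}$, $A=X$ and $W=Y$ leaves at most countably many $\gamma$. Finally, let $c=\beta-\gamma\neq0$. Since $\xi_j$ is independent of $(U,V)$,
\begin{equation*}
\EE\big[e^{zX+\ii t(Y-\gamma X)}\big]=L_{\xi_j}(z+\ii tc)\,\EE\big[e^{zU+\ii t(V+cU)}\big].
\end{equation*}
The first factor vanishes only for isolated $t$, and the second is continuous in $t$. Hence, the left side vanishes for all $t$ if and only if the second factor does. The claim follows from \eqref{eq:fourier}.

\end{document}
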